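\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{CLA}{Claim}[section]

\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pbar}{\overline{\varphi}}
\newcommand{\dbar}{\overline{d}}

\begin{document}
\title{Independence number and average degree of\\ edge-chromatic critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple graph $G$ of maximum degree $\Delta$ is $\Delta$-critical if it has no edge $\Delta$-coloring but all its proper subgraphs do. Vizing conjectured that an $n$-vertex $\Delta$-critical graph has independence number $\alpha(G)\le n/2$ and average degree $\dbar(G)\ge \Delta-1+3/n$. Woodall proved that $\alpha(G)<3n/5$. Cao, Chen, Jing and Shan proved that $\alpha(G)<(\frac12+\ve)n$ when the minimum and maximum degrees are both large, and Cao and Chen proved that $\dbar(G)\ge\Delta-o(\Delta)$. We show that every $n$-vertex $\Delta$-critical graph satisfies
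\[
\alpha(G)<\Big(\frac12+\frac{43}{\sqrt{\Delta}}\Big)n
\qquad\text{and}\qquad
\dbar(G)>\Delta-86\sqrt{\Delta}.
\]
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. For a vertex $v$ of a graph $G$, we write $N(v)$ for its neighborhood and $d(v)$ for its degree in $G$. The maximum degree, the average degree and the independence number of $G$ are denoted by $\Delta$, $\dbar(G)$ and $\alpha(G)$.

An \emph{edge $k$-coloring} assigns colors from $\{1,\dots,k\}$ to the edges so that adjacent edges get different colors. Let $\CC^k(G)$ be the set of these colorings. The least $k$ with $\CC^k(G)\neq\emptyset$ is the \emph{chromatic index} $\chi'(G)$, and by Vizing's theorem~\cite{V64} it equals $\Delta$ or $\Delta+1$. The graph $G$ is \emph{$\Delta$-critical} if $\chi'(G)=\Delta+1$ and $\chi'(H)\le\Delta$ for each proper subgraph $H$. We study two conjectures about these graphs.

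\begin{CON}[Vizing's Independence Number Conjecture~\cite{V68}]\label{con:ind}
Every $n$-vertex $\Delta$-critical graph $G$ has $\alpha(G)\le n/2$.
\end{CON}

\begin{CON}[Vizing's Average Degree Conjecture~\cite{V68}]\label{con:avg}
Every $n$-vertex $\Delta$-critical graph $G$ has $\dbar(G)\ge\Delta-1+3/n$.
\end{CON}

Each edge has an end outside any given independent set. Hence $|E(G)|\le\Delta(n-\alpha(G))$, and the two problems are related by
\begin{equation}\label{eq:link}
\alpha(G)\le\Big(\frac12+\frac{\Delta-\dbar(G)}{2\Delta}\Big)n .
\end{equation}

Conjecture~\ref{con:ind} holds for overfull graphs (Gr\"unewald and Steffen~\cite{GS}) and when $\Delta\ge n/2$ (Luo and Zhao~\cite{LZ06}). Chen, Folz and Shan~\cite{CFS} recently proved both conjectures for large $n$ when $\Delta\ge2\lfloor(n-1)/8\rfloor$.

With no relation assumed between $n$ and $\Delta$, the bound $\alpha(G)<2n/3$ of Brinkmann et al.~\cite{BCGS} was lowered to $5n/8$ for $\Delta\ge6$ by Luo and Zhao~\cite{LZ11}, and to $3n/5$ by Woodall~\cite{W11}. Cao, Chen, Jing and Shan~\cite{CCJS} considered graphs with minimum degree at least $d$ and $\Delta\ge(d+2)^{5d+10}$. They obtained the bounds $7n/12$ for $d=3$, $4n/7$ for $d=4$, and $(\frac12+\Theta(d^{-1/3}))n$ for $d\ge19$.

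For the average degree, Woodall~\cite{W07} proved $\dbar(G)\ge\frac23(\Delta+1)$, and Cao and Chen~\cite{CC1} proved $\dbar(G)\ge\frac34\Delta-8$. The closest earlier result to ours is a further theorem of Cao and Chen~\cite[Theorem~3]{CC2}, which we quote in the form used in~\cite{CFS}: for each $\ve\in(0,1)$ there is a $\Delta_0(\ve)$ such that $\dbar(G)\ge(1-\ve)\Delta$ whenever $\Delta\ge\Delta_0(\ve)$. By~\eqref{eq:link}, this already gives $\alpha(G)\le(\frac12+o(1))n$ with no condition on the minimum degree. Our contribution is an error term of square-root order.

\begin{THM}\label{thm:ind}
Every $n$-vertex $\Delta$-critical graph $G$ satisfies
\[
\alpha(G)<\Big(\frac12+\frac{43}{\sqrt\Delta}\Big)n .
\]
\end{THM}

In view of~\eqref{eq:link}, it is enough to prove the next statement.

\begin{THM}\label{thm:avg}
Every $\Delta$-critical graph $G$ satisfies $\dbar(G)>\Delta-86\sqrt\Delta$.
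\end{THM}

Thus one may take $\Delta_0(\ve)=(86/\ve)^2$ in the theorem of Cao and Chen. We know of no earlier bound with $\Delta_0(\ve)=O(\ve^{-2})$. Throughout the range of the main theorem of~\cite{CCJS}, where $\Delta\ge5^{25}$, Theorem~\ref{thm:ind} gives $\alpha(G)<(\frac12+10^{-7})n$. It also gives the bound $\alpha(G)<\frac{d+4}{2d+6}n$, conjectured in~\cite{CCJS} for minimum degree at least $d$ and large $\Delta$, as soon as $\Delta\ge86^2(d+3)^2$, whatever the minimum degree is. Our bound is below $3n/5$ only when $\Delta>430^2$, and we do not settle Conjecture~\ref{con:ind} or Conjecture~\ref{con:avg}.

The proof builds on an idea found in the adjacency lemmas of Woodall~\cite{W07} and of Cao and Chen~\cite{CC1} (see also \cite[Section~2]{CCJS}): an edge leading to a vertex of small degree behaves much like a missing color. We iterate this idea to grow a Vizing-type fan of unbounded depth. A switching argument on a uniformly random coloring then supplies the missing colors that the fan needs. For vertices of very small degree we also use the fork lemma of Cao and Chen.

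Section~2 contains the recoloring lemmas, and Section~3 derives Theorem~\ref{thm:avg} from them by discharging.

\section{Technical Lemmas}

Throughout this section $G$ is an $n$-vertex $\Delta$-critical graph. Let $xy\in E(G)$ and $\varphi\in\CC^\Delta(G-xy)$. A color is \emph{present} at a vertex $v$ if some edge at $v$ has that color, and \emph{missing} at $v$ otherwise. The set of colors missing at $v$ is $\pbar(v)$. In particular, $|\pbar(x)|=\Delta-d(x)+1$.

For distinct colors $\alpha$ and $\beta$, an \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges colored $\alpha$ or $\beta$. It is an even cycle or a path, possibly with just one vertex. A vertex that misses $\alpha$ or $\beta$ is an end of its chain. To \emph{swap} a chain is to interchange the two colors on it. The result is again in $\CC^\Delta(G-xy)$, and the sets of missing colors change only at the ends of the chain. The following fact is standard; see~\cite{SSTF}.

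\begin{LEM}\label{lem:basic}
Let $xy\in E(G)$ and $\varphi\in\CC^\Delta(G-xy)$. Then $\pbar(x)\cap\pbar(y)=\emptyset$, and so $d(x)+d(y)\ge\Delta+2$. If $\alpha\in\pbar(x)$ and $\beta\in\pbar(y)$, then $x$ and $y$ are the two ends of one $(\alpha,\beta)$-chain.
\end{LEM}

Given $xy$ and $\varphi$, call a vertex $t\ne x$ \emph{$r$-rich} if $|\pbar(t)\cap\pbar(x)|\ge r$. A \emph{route of length $k$} is a sequence of ordered pairs $(z_0,t_0),\dots,(z_k,t_k)$ such that
\begin{itemize}
\item $z_0=y$, and $z_0,\dots,z_k$ are distinct neighbors of $x$;
\item $t_i\in N(z_i)\setminus\{x\}$ for $0\le i\le k$;
\item $\varphi(z_it_i)=\varphi(xz_{i+1})$ for $0\le i<k$.
\end{itemize}
The vertices $t_i$ need not be distinct. The route is \emph{$r$-rich} if every $t_i$ is $r$-rich. Its \emph{last color} is $\varphi(z_kt_k)$.

\begin{LEM}\label{lem:route}
Let $xy\in E(G)$ and $\varphi\in\CC^\Delta(G-xy)$. The last color of a $(k+2)$-rich route of length $k$ is present at $x$.
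\end{LEM}

\begin{proof}
Fix $x$, and choose a counterexample with $k$ smallest over all $y\in N(x)$ and all $\varphi$. Put $A=\pbar(x)$, let $\alpha^*\in A$ be the last color, and take $\beta\in\pbar(y)$. By Lemma~\ref{lem:basic}, $\beta\notin A$ and no $t_i$ equals $y$.

Suppose that $\varphi(xz_j)=\beta$ for some $j\ge1$. Uncolor $xz_j$ and color $xy$ with $\beta$. In this coloring of $G-xz_j$, the set missing at $x$ is still $A$, and $(z_j,t_j),\dots,(z_k,t_k)$ is a shorter counterexample. Hence none of the colored edges $xz_i$ and $z_it_i$ has color $\beta$.

Choose $\alpha\in(A\cap\pbar(t_0))\setminus\{\alpha^*\}$. None of these edges has color $\alpha$ either. Since $t_0\notin\{x,y\}$ is an end of its $(\alpha,\beta)$-chain, Lemma~\ref{lem:basic} shows that this chain avoids $x$ and $y$. Swap it. Now $t_0$ and $y$ both miss $\beta$, the set missing at $x$ is $A$, and the edges $xz_i$ and $z_it_i$ have kept their colors. No vertex has lost a missing color of $A$ other than $\alpha$, so every $t_i$ is $(k+1)$-rich.

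Let $\gamma$ be the color of $yt_0$, and recolor $yt_0$ with $\beta$. If $k=0$, then $\gamma=\alpha^*\in A$, and coloring $xy$ with $\gamma$ gives an edge $\Delta$-coloring of $G$, which is impossible. If $k\ge1$, uncolor $xz_1$ and color $xy$ with $\gamma$. These changes involve only the colors $\beta,\gamma\notin A$. They do not affect $z_it_i$ for $i\ge1$, because $y\notin\{z_i,t_i\}$. So $(z_1,t_1),\dots,(z_k,t_k)$ is a $(k+1)$-rich route of length $k-1$ in a coloring of $G-xz_1$, and its last color is missing at $x$. This contradicts the choice of $k$.
\end{proof}

\begin{LEM}\label{lem:chain}
Let $xy\in E(G)$ and $\varphi\in\CC^\Delta(G-xy)$, and let $(z_0,t_0),\dots,(z_k,t_k)$ be a $(k+3)$-rich route with last color $\gamma$. For every $\alpha\in\pbar(x)$, the edge $z_kt_k$ lies on the $(\alpha,\gamma)$-chain that contains $x$.
\end{LEM}

\begin{proof}
By Lemma~\ref{lem:route}, $\gamma\notin\pbar(x)$. We use induction on $k$. Suppose that the $(\alpha,\gamma)$-chain $P$ through $z_kt_k$ avoids $x$. For $i<k$, the color of $z_it_i$ is present at $x$, so it is not $\alpha$. If it is $\gamma$, then by induction $z_it_i$ lies on the chain containing $x$. Thus $P$ contains no edge $z_it_i$ with $i<k$ and no edge at $x$. After we swap $P$, the sequence is therefore still a route. It is $(k+2)$-rich, and its last color $\alpha$ is missing at $x$. This contradicts Lemma~\ref{lem:route}.
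\end{proof}

The next lemma says that if $y$ has many rich neighbors, then $x$ has a large set of neighbors which, on average, have few.

\begin{LEM}\label{lem:fan}
Let $xy\in E(G)$, $\varphi\in\CC^\Delta(G-xy)$ and $A=\pbar(x)$. Let $r\ge4$ be real, let $R$ be a set of $r$-rich vertices, and put $\rho=|N(y)\cap R|$. If $2^{r-4}\rho\ge d(x)$, then there is a set $F\subseteq N(x)$ with
\[
|F|\ge\rho+1\qquad\text{and}\qquad\sum_{z\in F}|N(z)\cap R|\le\frac{2|A|}{r}\,|F| .
\]
\end{LEM}

\begin{proof}
Let $F_0=\{y\}$. Obtain $F_{j+1}$ from $F_j$ by adding every $z\in N(x)\setminus\{y\}$ such that $\varphi(xz)=\varphi(z't)$ for some $z'\in F_j$ and $t\in N(z')\cap R$. Tracing back through the steps at which vertices were added, we see that each pair $(z,t)$ with $z\in F_j$ and $t\in N(z)\cap R$ is the last pair of an $r$-rich route of length at most $j$.

The $\rho$ edges from $y$ to $R$ have distinct colors, all present at $x$ by Lemma~\ref{lem:route}. So $|F_1|=\rho+1$. Let $k\ge1$ be least with $|F_{k+1}|\le2|F_k|$, and put $F=F_k$. Then
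\[
2^{k-1}\rho<|F|\le d(x)\le2^{r-4}\rho,
\]
so $k+3<r$.

Consider the triples $(z,t,\alpha)$ with $z\in F$, $t\in N(z)\cap R$ and $\alpha\in A\cap\pbar(t)$. There are at least $r\sum_{z\in F}|N(z)\cap R|$ of them. For such a triple let $\gamma=\varphi(zt)$. By Lemma~\ref{lem:route}, $\gamma$ is the color of an edge from $x$ to $F_{k+1}$. By Lemma~\ref{lem:chain}, $t$ lies on the $(\alpha,\gamma)$-chain containing $x$. Both $x$ and $t$ miss $\alpha$, so they are the two ends of this chain. Hence $(\alpha,\gamma)$ determines $t$, and then also $z$. The number of triples is thus at most $|A||F_{k+1}|\le2|A||F|$.
\end{proof}

To apply Lemma~\ref{lem:fan} we need a coloring in which most of the relevant vertices are rich. A random coloring will provide this.

\begin{LEM}\label{lem:random}
Let $xy\in E(G)$ and $0<D\le\Delta$. Put $a=\Delta-d(x)+1$ and $\sigma=aD/\Delta$. Let $T\subseteq V(G)\setminus\{x\}$ consist of vertices of degree at most $\Delta-D$, and choose $\varphi\in\CC^\Delta(G-xy)$ uniformly at random. Then there are numbers $p_t\ge0$ with $\sum_{t\in T}p_t\le4\Delta/D$ such that, for each $t\in T$,
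\[
\Pr\big(t\text{ is not $(\sigma/8)$-rich}\big)\le4\cdot2^{-\sigma/8}+p_t .
\]
\end{LEM}

\begin{proof}
For $t\in T$, call a pair of colors $(\alpha,\gamma)$ \emph{eligible} if $\alpha\in\pbar(x)\setminus\pbar(t)$ and $\gamma\in\pbar(t)\setminus\pbar(x)$. Call an eligible pair \emph{blocked} if $x$ and $t$ are the ends of one $(\alpha,\gamma)$-chain, and let $B_t$ be the number of blocked pairs. A given pair is blocked for at most one $t$, so $\sum_tB_t\le a\Delta$ in every coloring. The numbers $p_t=4\,\mathbb E[B_t]/(aD)$ therefore have sum at most $4\Delta/D$.

Fix $t$. The number $b=|\pbar(t)|\ge D$ does not depend on $\varphi$. Put
\[
J=|\pbar(t)\cap\pbar(x)|,\qquad q_j=\Pr(J=j),\qquad e_j=\frac{\mathbb E[B_t\mathbf 1_{\{J=j\}}]}{aD}.
\]
A coloring with $J=j$ has $(a-j)(b-j)-B_t$ eligible pairs that are not blocked. For such a pair $(\alpha,\gamma)$, swap the $(\alpha,\gamma)$-chain at $t$, which avoids $x$. The new coloring has $J=j+1$, and in it $\alpha$ is missing at both $x$ and $t$. The old coloring can be recovered from the new one and the pair $(\alpha,\gamma)$. For a given new coloring there are at most $(j+1)\Delta$ possible pairs. Hence
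\[
(a-j)(b-j)\,q_j-aD\,e_j\le(j+1)\Delta\,q_{j+1}.
\]

Let $L=\lfloor\sigma/4\rfloor$, and note that $\sigma\le\min\{a,D\}$. For $0\le j<L$ we have $(a-j)(b-j)\ge\frac9{16}aD$ and $(j+1)\Delta\le\frac14aD$. It follows that $q_j\le\frac12q_{j+1}+2e_j$. Iterating, we obtain
\[
q_j\le2^{j-L}+2\sum_{i=j}^{L-1}2^{j-i}e_i\qquad(0\le j\le L).
\]
Summing over the integers $0\le j<\sigma/8$ gives
\[
\Pr(J<\sigma/8)\le2^{\sigma/8+1-L}+4\sum_ie_i\le4\cdot2^{-\sigma/8}+p_t .\qedhere
\]
\end{proof}

We now turn to vertices of very small degree. Let $xy\in E(G)$, $\varphi\in\CC^\Delta(G-xy)$ and $K=\pbar(x)\cup\pbar(y)$. A \emph{fork} consists of distinct vertices $x,y,u,s_1,s_2,t_1,t_2$ and edges $xy,yu,us_1,us_2,s_1t_1,s_2t_2$ such that
\[
\varphi(yu)\in\pbar(x),\quad
\varphi(us_1),\varphi(us_2)\in K,\quad
\varphi(s_1t_1)\in K\cap\pbar(t_2),\quad
\varphi(s_2t_2)\in K\cap\pbar(t_1).
\]

\begin{LEM}[Cao and Chen; see {\cite[Lemma~2.6]{CCJS2}}]\label{lem:fork}
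Let $xy\in E(G)$ and $\varphi\in\CC^\Delta(G-xy)$. There is no fork with $d(x)+d(t_1)+d(t_2)+1\le\Delta$.
\end{LEM}

\begin{LEM}\label{lem:light}
Let $2\le m\le\Delta/10$, and let $W$ be the set of vertices that have a neighbor of degree at most $m$. Then $|W|\le\dfrac{110\,m}{9\Delta}\,n$.
\end{LEM}

\begin{proof}
Call a vertex \emph{light} if its degree is at most $m$. By Lemma~\ref{lem:basic}, no vertex of $W$ is light. Let $y\in W$, let $x$ be a light neighbor of $y$, take $\varphi\in\CC^\Delta(G-xy)$, and put $A=\pbar(x)$. By Lemma~\ref{lem:basic}, $y$ has $|A|\ge9\Delta/10$ neighbors $u$ with $\varphi(yu)\in A$. We show that each such $u$ has at most $11m$ neighbors in $W$. Counting the pairs $(y,u)$ over all $y\in W$ then gives $\frac{9}{10}\Delta|W|\le11mn$, as required.

Fix $u$. It is not light, since otherwise $(y,u)$ would be a $2$-rich route of length $0$ with last color in $A$, contrary to Lemma~\ref{lem:route}. Let
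\[
S=\{s\in N(u)\cap W:\ s\notin N(x),\ \varphi(us)\in A\}.
\]
Then $|N(u)\cap W|\le|S|+2m$. For $s\in S$, fix a light neighbor $t_s$ of $s$ and put $c(s)=\varphi(st_s)$; note that $t_s\ne x$. If $s,s'\in S$ and $t_s\ne t_{s'}$, then the seven vertices $x,y,u,s,s',t_s,t_{s'}$ are distinct. By Lemma~\ref{lem:fork}, they form a fork in no coloring of $G-xy$.

We claim that no color $\gamma$ equals $c(s)$ for four vertices $s\in S$. Suppose that $s_1,\dots,s_4$ are such vertices. The vertices $t_i=t_{s_i}$ are then distinct. Since $|A|-4m-5\ge2$, there are distinct colors $\alpha,\alpha'\in A$ that are missing at all four $t_i$ and are not used on $yu,us_1,\dots,us_4$.

At most one $t_i$ lies on the $(\alpha,\gamma)$-chain containing $x$, so we may assume that $t_1$ does not. Swap the $(\alpha,\gamma)$-chain at $t_1$. It contains at most one other $t_i$, so we may assume that it avoids $t_2$ and $t_3$. In the new coloring, at most one of $t_2,t_3$ lies on the $(\alpha',\gamma)$-chain containing $x$; say $t_2$ does not. Swap the $(\alpha',\gamma)$-chain at $t_2$. This chain avoids $t_1$, which now misses both $\alpha'$ and $\gamma$.

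After the two swaps, $s_1t_1$ has color $\alpha$, which is missing at $t_2$, and $s_2t_2$ has color $\alpha'$, which is missing at $t_1$. The set missing at $x$ is still $A$. Each of $yu,us_1,us_2$ has either kept its color or received $\alpha$ or $\alpha'$, so its color lies in $A$. We have produced a fork, and this contradiction proves the claim.

Return to $\varphi$, and let $S'=\{s\in S:c(s)\in A\}$. By the claim, $|S\setminus S'|\le3m$. Also, for each $s\in S'$ there are at most $3m$ vertices $s'\in S'$ with $c(s')$ present at $t_s$. For any two distinct $s,s'\in S'$, either $c(s')$ is present at $t_s$ or $c(s)$ is present at $t_{s'}$; otherwise $t_s\ne t_{s'}$ and we have a fork. Since $c(s)$ itself is present at $t_s$, we get $\binom{|S'|}2\le(3m-1)|S'|$, and so $|S'|\le6m$. Altogether $|N(u)\cap W|\le2m+3m+6m=11m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:avg}}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
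Let $G$ be an $n$-vertex $\Delta$-critical graph. We must show that
\[
\sum_{v\in V(G)}(\Delta-d(v))<86\sqrt\Delta\,n.
\]
We do this by bounding the sizes of various sets $Z$ of vertices of small degree. Given $Z$, put $\lambda(z)=|N(z)\cap Z|$ for $z\in V(G)$, and let $N(Z)=\{z:\lambda(z)\ge1\}$. As in~\cite{CCJS}, charge is shared equally among the neighbors of small degree.

\medskip
\noindent\textbf{Discharging Rule.} Each vertex $z\in N(Z)$ has one unit of charge and sends $1/\lambda(z)$ to each of its neighbors in $Z$.

\medskip
A vertex $x\in Z$ receives $M(x)=\sum_{z\in N(x)}1/\lambda(z)$, and
\begin{equation}\label{eq:total}
\sum_{x\in Z}M(x)=|N(Z)|\le n .
\end{equation}
When considering $x\in Z$, we always let $y$ be a neighbor of $x$ with $\lambda(y)$ largest, and write $\lambda=\lambda(y)$. For every nonempty $F\subseteq N(x)$ we have
\begin{equation}\label{eq:two}
M(x)\ge\frac{d(x)}{\lambda}\qquad\text{and}\qquad M(x)\ge\frac{|F|^2}{\sum_{z\in F}\lambda(z)},
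\end{equation}
the second bound by the Cauchy--Schwarz inequality.

\begin{CLA}\label{cla:low}
Let $0<m\le\Delta/10$ and $Z=\{v:m/4<d(v)\le m\}$. Then $|Z|\le45\sqrt m\,n/\Delta$.
\end{CLA}

\noindent\textbf{Proof.}\quad
By Lemma~\ref{lem:basic} every degree is at least $2$, so we may assume that $m\ge2$. Let $x\in Z$. We show that $M(x)\ge\sqrt{m/13}$. This is clear from~\eqref{eq:two} if $\lambda=1$, so let $\lambda\ge2$.

Take any $\varphi\in\CC^\Delta(G-xy)$, and put $A=\pbar(x)$, $R=Z\setminus\{x\}$ and $r=|A|-m$. Every vertex of $R$ is $r$-rich. Since $|A|\ge9m$, we have $r\ge\frac89|A|\ge8m$. Also $\rho=|N(y)\cap R|=\lambda-1\ge1$, so $2^{r-4}\rho\ge m\ge d(x)$. Lemma~\ref{lem:fan} gives $F\subseteq N(x)$ with $|F|\ge\lambda$ and
\[
\sum_{z\in F}\lambda(z)=|F|+\sum_{z\in F}|N(z)\cap R|\le\frac{13}4|F| .
\]
Multiplying the two bounds in~\eqref{eq:two}, we get $M(x)^2\ge\frac{d(x)}\lambda\cdot\frac{4\lambda}{13}>\frac m{13}$.

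Now~\eqref{eq:total} and Lemma~\ref{lem:light} give
\[
|Z|\le\sqrt{\frac{13}m}\,|N(Z)|\le\frac{110\sqrt{13}}{9}\cdot\frac{\sqrt m\,n}{\Delta}\le\frac{45\sqrt m\,n}{\Delta}.
\tag*{$\blacksquare$}
\]

For real $D\ge0$, let $Z_D=\{v:\Delta/10<d(v)\le\Delta-D\}$.

\begin{CLA}\label{cla:mid}
If $16\sqrt\Delta\le D\le\Delta$, then $|Z_D|\le\Big(\dfrac{20}{\sqrt D}+\dfrac{\Delta}{D^2}\Big)n$.
\end{CLA}

\noindent\textbf{Proof.}\quad
Put $Z=Z_D$ and
\[
\Lambda=\frac\Delta D,\qquad\mu=\frac{D^2}\Delta,\qquad g=\min\Big\{\frac{\sqrt D}{20},\,\mu\Big\},\qquad\eta=4\cdot2^{-\mu/8}.
\]
Here $\Lambda\ge1$ and $\mu\ge256$. The function $\mu^22^{-\mu/8}$ is decreasing for $\mu\ge256$, so
\begin{equation}\label{eq:eta}
\eta g^2\le\eta\mu^2\le2^{-14}.
\end{equation}
It suffices to prove that $|Z|\le n/g$. This is trivial if $g\le1$, so we assume that $g>1$, and hence $\sqrt D>20$. By~\eqref{eq:total}, we need only show that $M(x)\ge g$ for each $x\in Z$. By~\eqref{eq:two}, we may assume that
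\begin{equation}\label{eq:lambda}
\lambda>\frac{d(x)}g>\frac{2\Delta}{\sqrt D}>40\Lambda .
\end{equation}

Apply Lemma~\ref{lem:random} to $xy$, $D$ and $T=Z\setminus\{x\}$. Since $a=\Delta-d(x)+1>D$, we have $\sigma\ge\mu$. Put $r=\sigma/8$, and call $t\in T$ \emph{poor} if it is not $r$-rich. Then $t$ is poor with probability at most $\eta+p_t$.

Let $P_1$ be the random set of poor vertices with $p_t\ge\eta$, and let $P_2$ be the set of the other poor vertices. Then $\mathbb E|P_1|\le2\sum_tp_t\le8\Lambda$, and each vertex lies in $P_2$ with probability at most $2\eta$. Recall that $\lambda(z)\le\lambda$ for all $z\in N(x)$. By Markov's inequality, the three conditions
\begin{equation}\label{eq:good}
|P_1|\le10\Lambda,\qquad|N(y)\cap P_2|\le40\eta\lambda,\qquad\sum_{z\in N(x)}|N(z)\cap P_2|\le40\eta\lambda\,d(x)
\end{equation}
fail with probabilities at most $\frac45$, $\frac1{20}$ and $\frac1{20}$, respectively. So we can fix a coloring $\varphi\in\CC^\Delta(G-xy)$ that satisfies all three.

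Let $R=T\setminus(P_1\cup P_2)$ and $\rho=|N(y)\cap R|$. By~\eqref{eq:eta}--\eqref{eq:good},
\[
\rho\ge\lambda-1-10\Lambda-40\eta\lambda\ge\Big(1-\frac{11}{40}-40\eta\Big)\lambda\ge0.7\lambda .
\]
We have $r\ge\mu/8\ge32$, and~\eqref{eq:eta} gives $2^r\ge2^{16}\mu^2$. Since $\lambda>d(x)/\mu$, it follows that $2^{r-4}\rho\ge d(x)$. Thus Lemma~\ref{lem:fan} applies, with $2|A|/r=2a/r=16\Lambda$. It yields $F\subseteq N(x)$ with $|F|\ge0.7\lambda$ and $\sum_{z\in F}|N(z)\cap R|\le16\Lambda|F|$.

The set $Z$ is the union of $\{x\}$, $R$, $P_1$ and $P_2$. Therefore
\[
\sum_{z\in F}\lambda(z)\le(1+16\Lambda+10\Lambda)|F|+40\eta\lambda\,d(x)\le\big(27\Lambda+58\eta\,d(x)\big)|F| .
\]
Using~\eqref{eq:two}, \eqref{eq:lambda} and $\Lambda/d(x)<10/D$, we obtain
\[
M(x)\ge\frac{0.7\lambda}{27\Lambda+58\eta\,d(x)}\ge\frac{0.7}{g\,(270/D+58\eta)} .
\]
Finally,
\[
g^2\Big(\frac{270}D+58\eta\Big)\le\frac{270}{400}+58\cdot2^{-14}<0.7,
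\]
and hence $M(x)\ge g$.\hfill$\blacksquare$

\medskip
It remains to add up these estimates. Applying Claim~\ref{cla:low} with $m=4^{-i}\Delta/10$ for $i=0,1,2,\dots$, we get
\[
\sum_{v:\,d(v)\le\Delta/10}(\Delta-d(v))\le45n\sqrt{\frac\Delta{10}}\,\sum_{i\ge0}2^{-i}<29\sqrt\Delta\,n .
\]
For the other vertices, we use $|Z_D|\le n$ when $D<16\sqrt\Delta$ and Claim~\ref{cla:mid} otherwise:
\begin{align*}
\sum_{v:\,d(v)>\Delta/10}(\Delta-d(v))=\int_0^\Delta|Z_D|\,\mathrm dD
&\le16\sqrt\Delta\,n+n\int_0^\Delta\frac{20}{\sqrt D}\,\mathrm dD+n\int_{16\sqrt\Delta}^\infty\frac\Delta{D^2}\,\mathrm dD\\
&=\Big(16+40+\frac1{16}\Big)\sqrt\Delta\,n<57\sqrt\Delta\,n .
\end{align*}
The two sums together are less than $86\sqrt\Delta\,n$. This proves Theorem~\ref{thm:avg}, and Theorem~\ref{thm:ind} follows by~\eqref{eq:link}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGS} G. Brinkmann, S. A. Choudum, S. Gr\"unewald and E. Steffen, Bounds for the independence number of critical graphs, \emph{Bull. London Math. Soc.} 32 (2000), 137--140.

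\bibitem{CC1} Y. Cao and G. Chen, On the average degree of edge chromatic critical graphs, \emph{J. Combin. Theory Ser. B} 147 (2021), 299--338.

\bibitem{CC2} Y. Cao and G. Chen, On the average degree of edge chromatic critical graphs II, \emph{J. Combin. Theory Ser. B} (2020).

\bibitem{CCJS} Y. Cao, G. Chen, G. Jing and S. Shan, Independence number of edge-chromatic critical graphs, arXiv:1805.05996.

\bibitem{CCJS2} Y. Cao, G. Chen, G. Jing and S. Shan, The overfullness of graphs with small minimum degree and large maximum degree, arXiv:2105.05333.

\bibitem{CFS} G. Chen, F. Folz and S. Shan, Sharp bounds for the Overfull Conjecture in graphs and multigraphs, arXiv:2611.32763.

\bibitem{GS} S. Gr\"unewald and E. Steffen, Independent sets and 2-factors in edge-chromatic-critical graphs, \emph{J. Graph Theory} 45 (2004), 113--118.

\bibitem{LZ06} R. Luo and Y. Zhao, A note on Vizing's independence number conjecture of edge chromatic critical graphs, \emph{Discrete Math.} 306 (2006), 1788--1790.

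\bibitem{LZ11} R. Luo and Y. Zhao, A new upper bound for the independence number of edge chromatic critical graphs, \emph{J. Graph Theory} 68 (2011), 202--212.

\bibitem{SSTF} M. Stiebitz, D. Scheide, B. Toft and L. M. Favrholdt, \emph{Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture}, Wiley, 2012.

\bibitem{V64} V. G. Vizing, On an estimate of the chromatic class of a $p$-graph, \emph{Diskret. Analiz} 3 (1964), 25--30.

\bibitem{V68} V. G. Vizing, Some unsolved problems in graph theory, \emph{Uspekhi Mat. Nauk} 23 (1968), 117--134.

\bibitem{W07} D. R. Woodall, The average degree of an edge-chromatic critical graph II, \emph{J. Graph Theory} 56 (2007), 194--218.

\bibitem{W11} D. R. Woodall, The independence number of an edge-chromatic critical graph, \emph{J. Graph Theory} 66 (2011), 98--103.

\end{thebibliography}

\end{document}
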